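\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bP}{\mathbf P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Tuples of rational points on the Hermitian curve]{Tuples of rational points on the Hermitian curve and the number of their Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the Weierstrass semigroups of $n$-tuples of rational points on the Hermitian curve over $\F_{q^2}$, a problem previously solved for $n\le 3$. For all $n\ge C\log q$, we show that almost every $n$-tuple is determined by its semigroup up to semilinear automorphisms of the curve. This gives an asymptotic formula for the number of semigroups with exponentially small relative error, and the formula is exact if also $n\ge q^{2.99}$. We further show that for large $q$ the number is $q^{\Theta(n)}$ for every $n\ge4$. The main tool is a version of the fundamental theorem of projective geometry for sparse subsets of $\P^3$.
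\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass semigroup of several points on a curve records which divisors supported on those points are pole divisors. It determines the dimensions of the associated Riemann-Roch spaces, and it is used to bound the minimum distance of algebraic geometry codes \cite{CT,pairs}. A basic example is the Hermitian curve
\[
\mc H\colon\quad X^{q+1}=Y^qZ+YZ^q
\]
over $\F=\F_{q^2}$, where $q=p^\nu$ and $p$ is prime. It has $N=q^3+1$ rational points. For an ordered tuple $\bP=(P_1,\dots,P_n)$ of distinct rational points, put
\[
H(\bP)=\Big\{a\in\N^n : \sum_i a_iP_i=(f)_\infty\text{ for some }f\in\F(\mc H)^\times\Big\},
\]
and let $S_n(q)$ be the number of distinct sets $H(\bP)$. It is customary to assume $n<q^2$, but we will not need this.

Since $\Aut(\mc H)$ is doubly transitive on rational points, $S_1(q)=S_2(q)=1$; the two-point semigroup was computed in \cite{pairs}. The main theorem of Matthews, Skabelund, and Wills \cite{MSW} says that $S_3(q)$ is the number of divisors of $q+1$ when $q>3$. For $n\ge4$, Matthews \cite{Matthews04} found the semigroup of $n$ collinear points, which does not depend on the points. Later work, such as \cite{CasTiz,TT,ZZ}, treats totally ramified places in more general extensions; in the usual presentations of $\mc H$, these are again collinear. We know of no earlier estimate of $S_n(q)$ for $n\ge4$.

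There is an evident upper bound. Let $\Gamma$ be the group of collineations of $\P^2(\F)$ generated by $\Aut(\mc H)$ and the coordinatewise $p$th power. This is the projective semilinear unitary group, of order $2\nu q^3(q^3+1)(q^2-1)$. Tuples in one $\Gamma$-orbit have the same semigroup, so $S_n(q)$ is at most the number of orbits. We say that $\bP$ is \emph{determined by its semigroup} if $H(\bP')=H(\bP)$ implies $\bP'\in\Gamma\bP$. By \cite{MSW}, this fails badly for triples, which have $q^{1-o(1)}$ orbits and $q^{o(1)}$ semigroups. Our main result is that logarithmically many points reverse the situation.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ such that the following hold whenever $C\log q\le n\le N$.
\begin{enumerate}[(a)]
\item All but a proportion $e^{-cn}$ of the $n$-tuples of distinct rational points of $\mc H$ are determined by their semigroups, and
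\[
S_n(q)=(1+\vartheta)\,\frac{N(N-1)\cdots(N-n+1)}{2\nu\,q^3(q^3+1)(q^2-1)},\qquad |\vartheta|\le e^{-cn}.
\]
\item If also $n\ge q^{2.99}$, then every such tuple is determined by its semigroup, and $\vartheta=0$.
\end{enumerate}
\end{theorem}

Some exceptional set is needed in (a), as collinear tuples show. For shorter tuples we have an explicit lower bound.

\begin{theorem}\label{small}
If $4\le n\le q-2$, then $S_n(q)\ge(q-5)(q-6)\cdots(q-n-1)$.
\end{theorem}

Together the theorems show that, for large $q$, we have $\log S_n(q)\asymp n\log q$ uniformly for $4\le n\le N$. In particular, the bound $q^{o(1)}$ holds only for $n\le 3$. We do not obtain an asymptotic formula for $4\le n<C\log q$, and we do not claim that the threshold $C\log q$ is optimal. We have not computed $C$ and $c$.

Section \ref{sec:curves} passes from semigroups to plane curves and shows how three pencils of curves give rise to an element of $\Gamma$. Section \ref{sec:coplanar} concerns maps that preserve most coplanar quadruples; its main result does not involve $\mc H$. Section \ref{sec:blocks} constructs short tuples that serve as coordinate frames. Theorem \ref{main} is proved in Section \ref{sec:counting}, and Theorem \ref{small} in Section \ref{sec:four}.

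{\bf Notation.} We write $U=\mc H(\F)$, $Q=q^2$, and $\lambda=q^{1/100}$. A subset of $U$ is \emph{large} if it has at least $q^3/\lambda$ elements. Tuples may have repeated entries unless their semigroup is mentioned, and $B_I$ is the subtuple of $B$ indexed by $I$. Random choices are uniform and independent unless stated otherwise, and implied constants are absolute. In proving Theorem \ref{main} we take $q$ sufficiently large, which is ensured by increasing $C$. We use the standard fact that a nonidentity collineation of $\P^2(\F)$ fixes at most $q^2+q+1\le 2q^2$ points.

\section{Semigroups and plane curves}\label{sec:curves}

We begin by translating the semigroup into plane geometry. This point of view is used for Hermitian codes in \cite{BR}.

\begin{lemma}\label{dictionary}
For $0\le t\le q-2$ and $a\in\N^n$, the semigroup $H(\bP)$ determines the dimension of the space of forms of degree $t$ that vanish on $\mc H$ to order at least $a_i$ at each $P_i$.
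\end{lemma}

\begin{proof}
Put $D_a=\sum a_iP_i$. If $a_i>0$, then $L(D_a)\ne L(D_a-P_i)$ if and only if some $b\in H(\bP)$ has $b\le a$ and $b_i=a_i$. So $H(\bP)$ determines $\dim L(D_a)$ for all $a\in\N^n$. A line section $\Lambda$ is equivalent to $(q+1)P_1$, and $(q-2)\Lambda$ is canonical. The space in question is isomorphic to $L(t\Lambda-D_a)$, and Riemann-Roch expresses its dimension in terms of that of $L((q-2-t)(q+1)P_1+D_a)$.
\end{proof}

Until the end of Section \ref{sec:counting}, the degree $t$ is either $6$ or $\lceil5\sqrt{\log q}\,\rceil$. Let $V$ be the space of ternary forms of degree $t$ over $\F$, let $M=\binom{t+2}2$ be its dimension, and put $D=t(q+1)$. For a tuple $T$, let $V(T)$ be the subspace vanishing at its entries. By B\'ezout's theorem, a nonzero form in $V$ has at most $D$ zeros on $\mc H$, and two coprime forms have at most $t^2$ common zeros.

\begin{definition*}
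A $j$-tuple $T$ is \emph{independent} if $\dim V(T)=M-j$. It is \emph{clean} if, in addition, every nonzero element of $V(T)$ is irreducible over $\F$. Two tuples $T,T'$ of equal length are \emph{similar}, written $T\approx T'$, if $\dim V(T_I)=\dim V(T'_I)$ for all $I$.
\end{definition*}

By Lemma \ref{dictionary}, tuples with the same semigroup are similar. This is all that the proof of Theorem \ref{main} extracts from the semigroup.

If $T$ is a clean $(M-2)$-tuple, a basis $F,G$ of $V(T)$ gives a morphism $f_T=F/G\colon\mc H\to\P^1$, with
\begin{equation}\label{degree}
D-t^2\le\deg f_T\le D.
\end{equation}
Two clean $(M-2)$-tuples $T_1,T_2$ are \emph{transversal at $P$} if $(f_{T_1},f_{T_2})$ maps $\mc H$ birationally onto its image, and $P$ is the only common zero of $V(T_1)+V(T_2)$ in $U$.

\begin{lemma}\label{general}
Let $\Omega$ be a large set if $t=6$, and let $\Omega=U$ otherwise. Fix $P\in U$. For $j=1,2$, let $W_j$ consist of $P$ and $M-5$ random points of $\Omega$, and let $T_j$ consist of $W_j$ and two more. With probability at least $1-q^{-1/2}$, these four tuples are clean and $T_1,T_2$ are transversal at $P$.
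\end{lemma}

\begin{proof}
A random point of $\Omega$ lies on a given curve of degree $t$ with probability at most $\beta=D/|\Omega|$. Counting pairs of factors shows that at most $2tQ^{M-t}$ curves of degree $t$ are reducible over $\F$. So $M-5$ random points lie on such a curve with probability at most
\begin{equation}\label{reducible}
2tQ^{5-t}(Q\beta)^{M-5}.
\end{equation}
This is $O(\lambda^{23}/Q)$ if $t=6$. In the other case $Q\beta\le2t$ and $(2t)^M=q^{o(t)}$, so it is at most $q^{-3}$.

Next, a subscheme of the plane over $\overline\F$ of length $k\le3$ imposes independent conditions on forms of degree $t$. If we add up to $M-k$ random points one at a time, the conditions remain independent except with probability $M\beta$. This proves cleanness outside a small event.

Now fix a clean $T_1$. We apply the last observation to the $M-3$ random entries of $T_2$ and to two lists of subschemes. The first consists of the divisors $P+R$, where $R\ne P$ is a common zero of $V(T_1)$ in $U$. Independence then says that no such $R$ is a common zero of $V(T_2)$. For the second, fix $R\in\mc H(\overline\F)$, and take the divisors $P+R+R'$ on $\mc H$ with $f_{T_1}(R')=f_{T_1}(R)$, including $R'=R$. Independence says that no nonzero member of $V(T_2)\otimes\overline\F$ cuts out a divisor containing $R+R'$ (we choose $R$ with $f_{T_1}(R)\neq f_{T_1}(P)$). Hence $f_{T_2}$ is unramified at $R$ and separates $R$ from each $R'\ne R$. So $(f_{T_1},f_{T_2})$ has a fiber consisting of one reduced point, and is birational onto its image. These requirements fail with probability at most $(t^2+D)M\beta=O(t^4\lambda/q)$.
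\end{proof}

\begin{definition*}
Let $\Omega$ be large and $\phi\colon\Omega\to U$ injective. Clean $(M-2)$-tuples $T,T'$ are \emph{matched} by $\phi$ if there is a semilinear bijection $g$ of $\P^1(\F)$ such that $f_{T'}(\phi R)=g(f_T(R))$ for at least $9/10$ of the points $R\in\Omega$.
\end{definition*}

\begin{lemma}\label{pencils}
Suppose that $T_1,T_2,T_3$ are pairwise transversal at $P$, that $T_1',T_2',T_3'$ are pairwise transversal at $P'$, and that $\phi$ matches each $T_j$ with $T_j'$. Then some $\gamma\in\Gamma$ sends $P$ to $P'$ and agrees with $\phi$ on at least $3/4$ of $\Omega$.
\end{lemma}

\begin{proof}
Write $f_j=f_{T_j}$ and $f_j'=f_{T_j'}$. After changing the basis of $V(T_j')$, we have $f_j'(\phi R)=f_j(R)^{p^{e_j}}$ on $9/10$ of $\Omega$, with $e_j\in\Z/2\nu\Z$. Two of three residues are within $2\nu/3$ of each other, so we may renumber to get $e_2=e_1+e$ with $0\le e\le2\nu/3$. Applying a power of Frobenius to $\Omega$, $P$, and the $T_j$, we may assume that $e_1=0$.

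Let $\mc C,\mc C'\subset\P^1\times\P^1$ be the images of $h=(f_1,f_2^{p^e})$ and $h'=(f_1',f_2')$. Then $h'\circ\phi=h$ on $4/5$ of $\Omega$. The map $h'$ is birational onto a curve of arithmetic genus at most $D^2$, so at most $2D^2$ points of $\mc H$ lie over singular points of $\mc C'$. Thus $\mc C\cap\mc C'$ has at least $\frac45|\Omega|-2D^2$ points. This exceeds the intersection number, which is at most $D^2(1+p^e)\le2D^2q^{2/3}$. Hence $\mc C=\mc C'$. Comparing the two projections gives $p^e\deg f_2/\deg f_1=\deg f_2'/\deg f_1'$, so $e=0$ by \eqref{degree}.

It follows that $\gamma=h'^{-1}h$ is an automorphism of $\mc H$, hence linear, and that it agrees with $\phi$ on $3/4$ of $\Omega$. For $j=1,2$, clearing denominators in $f_j'\circ\gamma=f_j$ gives a form of degree $2t<q+1$ vanishing on $\mc H$. So this identity holds on $\P^2$. Since numerators and denominators are coprime, $\gamma$ pulls $V(T_j')$ back to $V(T_j)$. Therefore $\gamma P=P'$.
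\end{proof}

\section{Maps preserving coplanarity}\label{sec:coplanar}

To produce matched pencils, we must recover the field $\F$ from incidences. Koll\'ar, Lieblich, Olsson, and Sawin \cite[Theorem 2.3.1]{KLOS} do this for maps of a whole finite projective space that preserve most lines. Our maps are defined on only about $Q^{3/2}$ of the $Q^3$ points of $\P^3(\F)$, with very few on any line, so we need a different argument.

We use two facts about the simple group $\PSL_2(\F)$. Its automorphisms are induced by semilinear bijections of $\P^1(\F)$ \cite{SW}. Also, by a theorem of Gowers \cite{Gowers} in the form given in \cite[Corollary 1]{NP}, a subset $A$ of a finite group $G$ satisfies $AAA=G$ if $|A|>|G|/k^{1/3}$, where $k$ is the least degree of a nontrivial complex representation. For $\PSL_2(\F)$ we have $k\ge(Q-1)/2$.

Let $\Omega$ be a set of $y$ elements, where $q^3/(2\lambda)\le y\le2q^3$. Let $\psi,\psi'\colon\Omega\to\P^3(\F)$ be maps under each of which every line has at most $\lambda$ preimages and every plane has at most $\lambda q$. A \emph{chord} is a pair $a\in\Omega^2$ whose images under $\psi$ and $\psi'$ span lines $\ell_a$ and $\ell_a'$. We write $\mc P_a$ and $\mc P_a'$ for the pencils of planes through these lines.

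\begin{proposition}\label{core}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $q$. Suppose that at most $\delta y^4/Q$ elements of $\Omega^4$ are coplanar under $\psi$ but not under $\psi'$. Then for at least $(1-\varepsilon)y^2$ chords $a$, there is a semilinear bijection $\gamma_a\colon\mc P_a\to\mc P_a'$ such that
\[
\gamma_a\langle\ell_a,\psi(P)\rangle=\langle\ell_a',\psi'(P)\rangle
\]
for at least $(1-\varepsilon)y$ elements $P\in\Omega$.
\end{proposition}

\begin{proof}
It suffices to work along a sequence with $q\to\infty$ and $\delta\to0$, and to obtain the conclusion with $\varepsilon=o(1)$. We say that an event \emph{usually} holds if its probability is $1-o(1)$, and that two distributions are \emph{equivalent} if their total variation distance is $o(1)$.

\textbf{Step 1: sampling.} Put $\mu=y/Q$ and $\rho=\mu^2$, so that $q/(2\lambda)\le\mu\le2q$. A chord $a$ is said to pass through a point, or to lie in a plane, if $\ell_a$ does. All but $O(\lambda y)$ pairs are chords, and at most $\lambda^2$ chords have the same $\ell_a$, or the same $\ell_a'$. Let $r(x)$ and $r(E)$ count the chords through a point $x$ and in a plane $E$, and let $z(E)=|\psi^{-1}(E)|$.

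For a random plane, $\E z=\mu(1-O(Q^{-3}))$ and $\E z^2\le\mu^2+\lambda\mu$. Hence $\E(z/\mu-1)^2=O(\lambda^2/q)$. Since $z/\mu\le2\lambda^2$, we get
\[
\E(z/\mu-1)^4=O(\lambda^6/q)=o(1).
\]
As $r(E)=z(E)^2-O(\lambda z(E))$, it follows that $r(E)/\rho\to1$ in mean square. Any one or two lines have as many common points as common planes. So $r(x)$ has the same first two moments as $r(E)$, and $r(x)/\rho\to1$ in mean square as well.

For $k\le4$, choose a random plane $E$ and then random $P_1,\dots,P_k\in\psi^{-1}(E)$. By the fourth moment bound, this is equivalent to choosing $(E,P_1,\dots,P_k)$ uniformly from the $(1+o(1))Q^3\mu^k$ possibilities. Since $\lambda=o(\mu)$, usually no two of the $P_i$ coincide and no three are collinear, under either map. Thus, up to equivalence, we obtain:
\begin{itemize}
\item for $k=2$, a random chord $a$ and a random plane of $\mc P_a$;
\item for $k=3$, a random element of $\Omega^3$ and the plane it spans;
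\item for $k=4$, a random one of the $(1+o(1))y^4/Q$ pairs of chords $a,b$ whose lines $\ell_a,\ell_b$ are distinct and meet, and the plane they span.
\end{itemize}
By the estimate for $r(x)$, we also obtain the last distribution by choosing a random point $x$ and two random chords through it. By hypothesis, $\ell_a'$ and $\ell_b'$ are then usually coplanar.

\textbf{Step 2: maps on planes and points.} Let $\Phi(E)$ be a plane containing $\psi'(P)$ for as many $P\in\psi^{-1}(E)$ as possible. In the experiment with $k=4$, the point $\psi'(P_4)$ usually lies in the plane spanned by the other three images. So it usually lies in $\Phi(E)$. In particular, for a random chord $a$ and a random $E\in\mc P_a$, usually $\Phi(E)\in\mc P_a'$.

Let $\Xi(x)$ be a point lying on $\ell_a'$ for as many chords $a$ through $x$ as possible. If $x\notin\psi(\Omega)$ and $E$ is any plane, then
\begin{equation}\label{fewchords}
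\#\{a:x\in\ell_a,\ \ell_a'\subset E\}\le\lambda q\cdot\lambda=o(\rho),
\end{equation}
because the first entry of $a$ determines $\ell_a$. The same holds with $\ell_a\subset E$ in place of $\ell_a'\subset E$. Take a random $x$ and random chords $a,b,c$ through it. Usually $\ell_a',\ell_b',\ell_c'$ are distinct and meet pairwise, and by \eqref{fewchords} they do not lie in one plane. They are then concurrent. Hence usually $\Xi(x)\in\ell_a'$.

Call $E$ \emph{regular} if $\psi'(P)\in\Phi(E)$ for at least $\mu/2$ elements $P\in\psi^{-1}(E)$. Call $x$ \emph{regular} if $x\notin\psi(\Omega)$, $r(x)\le2\rho$, and $\Xi(x)\in\ell_a'$ for at least $\rho/2$ chords through $x$. Planes and points are usually regular. For any line $\ell$, plane $E'$, and point $x'$,
\begin{align}
\#\{E\supset\ell: E\text{ regular},\ \Phi(E)=E'\}&=O(\lambda^2),\label{fibPhi}\\
\#\{x\in\ell: x\text{ regular},\ \Xi(x)=x'\}&=O(\lambda^2q).\label{fibXi}
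\end{align}
Indeed, the planes in \eqref{fibPhi} supply disjoint sets of at least $\mu/2-\lambda$ elements of $\psi'^{-1}(E')$. The points in \eqref{fibXi} supply disjoint sets of at least $\rho/2-\lambda^2$ chords with $x'\in\ell_a'$, and there are at most $2\lambda y$ such chords.

\textbf{Step 3: planes through a line.} Choose a random point $x$, random chords $a,b,c$ through $x$, and a random line $\ell$ through $x$. Put $K_a=\langle\ell,\ell_a\rangle$, and define $K_b,K_c$ likewise. We claim that $\Phi(K_a),\Phi(K_b),\Phi(K_c)$ usually share a line.

Given $x$ and $a$, the plane $K_a$ is uniform in $\mc P_a$, apart from the negligible event $\ell=\ell_a$. So usually $\Xi(x)\in\ell_a'\subset\Phi(K_a)$. Let $r(x,K)$ count the chords through $x$ that lie in $K$. For regular $x$, the conditional mean of $r(x,K_a)$ is at most $\lambda^2+2\rho/Q$. So usually
\begin{equation}\label{flag}
r(x,K_a)\le\lambda^3.
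\end{equation}
The same statements hold for $b$ and $c$. We restrict to the event that they all hold and that $x$ is regular.

There are $O(Q^7)$ possible values of $\omega=(\ell,K_a,K_b,K_c)$. If the three image planes share no line, then $\omega$ determines their common point $\Xi(x)$, and \eqref{fibXi} leaves $O(\lambda^2q)$ values of $x$. By \eqref{flag}, each pair $(\omega,x)$ has probability $O(Q^{-3}Q^{-2}(\lambda^3/\rho)^3)$. The product of these three bounds is $O(\lambda^{17}/q)=o(1)$, which proves the claim.

\textbf{Step 4: many projectivities.} Define $\Phi_a\colon\mc P_a\to\mc P_a'$ to be $\Phi$ wherever this takes values in $\mc P_a'$, and arbitrarily elsewhere. Let $d$ denote the proportion of arguments at which two maps differ.

Choose $x,a,b$ as before, and let $E$ be a random plane through a further random chord through $x$. By \eqref{fewchords}, usually $E$ contains neither $\ell_a$ nor $\ell_b$. There is then a projectivity
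\[
\pi_E\colon\mc P_a\to\mc P_b,\qquad K\mapsto\langle K\cap E,\ell_b\rangle.
\]
It fixes $E_0=\langle\ell_a,\ell_b\rangle$. It also determines $E$, which is spanned by the lines $K\cap\pi_E(K)$ for $K\ne E_0$. In the same way, $\Xi(x),\ell_a',\ell_b',\Phi(E)$ usually define a projectivity $\pi_E'\colon\mc P_a'\to\mc P_b'$.

Choosing a random line through $x$ in $E$ gives an experiment equivalent to that of Step 3, with $K_c=E$, with $K_a$ uniform in $\mc P_a$, and with $K_b=\pi_E(K_a)$. Hence there is $\kappa=o(1)$ such that usually $d(\Phi_b\pi_E,\pi_E'\Phi_a)\le\kappa$. Take two such planes $E_1,E_2$, independently given $x,a,b$. Then $g=\pi_{E_2}^{-1}\pi_{E_1}$ fixes $E_0$, and it usually belongs to
\[
G_a=\{g\in\PGL(\mc P_a): d(\Phi_ag,g'\Phi_a)\le2\kappa\text{ for some }g'\in\PGL(\mc P_a')\}.
\]

We claim that usually $|G_a|>Q^{11/4}$. Consider the event that $|G_a|\le Q^{11/4}$. A nonidentity projectivity fixes at most two planes, and by Step 1 we may treat $E_0$ as uniform in $\mc P_a$. By Markov's inequality, after discarding probability $o(1)$, at most $\lambda Q^{7/4}$ elements of $G_a$ fix $E_0$. Given $x,a,b,E_2$, at most that many planes $E_1$ then give $g\in G_a$. We may assume that $x$ is regular and, as in \eqref{flag}, that $r(x,E_1)\le\lambda^3$. Each such plane has conditional probability $O(\lambda^3/(\rho Q))=O(\lambda^5/Q^2)$. So our event has probability $o(1)+O(\lambda^6Q^{-1/4})=o(1)$.

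\textbf{Step 5: semilinearity.} Fix a chord $a$ such that $|G_a|>Q^{11/4}$, and such that all but $o(Q)$ planes of $\mc P_a$ are regular and have $\Phi_a=\Phi$. A random chord usually has these properties. Put $G=\PSL(\mc P_a)$. Half of $G_a$ lies in one coset $g_0G$ with $g_0\in G_a$. By the theorem of Gowers, every element of $G$ is a product of three elements of $g_0^{-1}G_a$. The error $d$ is subadditive under products and is unchanged by inversion. So for every $g\in G$ there is $g'$ with
\[
d(\Phi_ag,g'\Phi_a)\le12\kappa.
\]

By \eqref{fibPhi}, the map $\Phi_a$ takes at least three values on any half of $\mc P_a$. Hence $g'$ is unique, and $g\mapsto g'$ is a homomorphism. It is nontrivial, since otherwise averaging over $g$ would make $\Phi_a$ constant on most of $\mc P_a$. By simplicity it is an isomorphism onto $\PSL(\mc P_a')$. Thus $g'=\gamma_ag\gamma_a^{-1}$ for a semilinear bijection $\gamma_a$.

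Put $h=\gamma_a^{-1}\Phi_a$. There is $K\in\mc P_a$ such that $h(gK)=gh(K)$ for all but a proportion $12\kappa$ of $g\in G$. If $u\in G$ fixes $K$, choose $g$ so that this holds for both $g$ and $gu$; then $u$ fixes $h(K)$. The stabilizer of $K$ has no other fixed point, so $h(K)=K$. Hence $h(gK)=gK$ for most $g$, that is, $d(\Phi_a,\gamma_a)\le12\kappa$.

Finally, take a random chord $a$ and a random $P\in\Omega$, and put $E=\langle\ell_a,\psi(P)\rangle$. By Step 1 with $k=3$ and Step 2, usually $\langle\ell_a',\psi'(P)\rangle=\Phi(E)=\gamma_a(E)$. Markov's inequality completes the proof.
\end{proof}

\begin{corollary}\label{matched}
There is an absolute constant $\delta>0$ with the following property. Let $\Omega\subset U$ be large, let $\phi\colon\Omega\to U$ be injective, and let $W,W'$ be clean $(M-4)$-tuples. Suppose that at most $\delta|\Omega|^4/Q$ quadruples $A\in\Omega^4$ have $(W,A)$ dependent and $(W',\phi A)$ independent. Then for at least $9/10$ of the pairs $a\in\Omega^2$, the tuples $(W,a)$ and $(W',\phi a)$ are clean and matched by $\phi$.
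\end{corollary}

\begin{proof}
Let $\psi$ be the map to $\P^3$ given by $V(W)$, and let $\psi'$ be $\phi$ followed by the map given by $V(W')$. Discard the at most $2t^2$ points where either is undefined. Lines have at most $t^2$ preimages and planes at most $D$. The tuple $(W,A)$ is dependent exactly when $\psi(A)$ is coplanar, and $f_{(W,a)}$ is $\psi$ followed by projection from $\ell_a$. The same holds for $W'$ and $\psi'$. Now apply Proposition \ref{core} with $\varepsilon=1/20$.
\end{proof}

\section{Frames}\label{sec:blocks}

In this section $t=\lceil5\sqrt{\log q}\,\rceil$, so that $M=O(\log q)$ and $2^{M-4}\ge q^4$. Put $\eta=q^{-1/4}$. A nonzero form in $V$ is \emph{typical} if its number of zeros in $U$ lies between $(1-\eta)N/Q$ and $(1+\eta)N/Q$. By a \emph{circuit} we mean an $M$-tuple on which a typical form vanishes, and any $M-1$ entries of which are independent.

\begin{lemma}\label{circuits}
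\begin{enumerate}[(a)]
\item A random point of $U$ completes a given $(M-1)$-tuple to a circuit with probability at most $(1+\eta)/Q$.
\item Let $P\ne P'$ be points of $U$, and let $T\in U^{M-1}$ be random. The event that $(P,T)$ is dependent has probability $(1+O(\eta))/Q$. So does the smaller event that $(P,T)$ is a circuit and $(P',T)$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), we first make two estimates.

Any $t+1$ distinct points impose independent conditions on $V$. So the number $z$ of zeros in $U$ of a random form is a sum of $(t+1)$-wise independent indicators, each of mean $1/Q$. Put $j=\lceil t/2\rceil$. In the expansion of $\E(z-N/Q)^{2j}$, only terms in which no point occurs exactly once survive. Hence this moment is at most $j^{2j}(N/Q)^j$, and the proportion of atypical forms is at most $(j^2q^{-1/2})^j\le q^{-t/5}$. Consequently $M-5$ random points are zeros of a common nonzero atypical form with probability at most
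\begin{equation}\label{atypical}
Q^Mq^{-t/5}(2t/Q)^{M-5}\le q^{-3}.
\end{equation}

Next, consider an $(M-1)$-tuple in which at most two entries are fixed and distinct, and the rest are random. If it is dependent, then some random entry is a common zero of the forms vanishing at the other $M-2$ entries. These forms make up a space of dimension at least two. By \eqref{reducible}, they have at most $t^2$ common zeros except with probability $q^{-3}$. So the tuple is dependent with probability $O(M^2q^{-3})$.

Therefore, outside an event of probability $O(M^2q^{-3})$, the point $P$ and the first $M-2$ entries of $T$ determine a single typical form up to scalars. Choosing the last entry gives the first assertion of (b). The same estimates show that $(P,T)$ is dependent without being a circuit with probability $O(M^3q^{-3})$. Finally, suppose that $T$ is independent and that $(P,T)$ and $(P',T)$ are both dependent. Then one curve contains $P$, $P'$, and $T$. Except with probability $O(M^2q^{-3})$, this curve is determined before the last two entries of $T$ are chosen. So this event has probability $O(M^2q^{-3}+(D/N)^2)$. All these errors are $O(\eta/Q)$.
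\end{proof}

Put $s=84M$. For $B\in U^s$ and $A\in U^4$, let $w(B,A)$ be $Q$ times the proportion of $(M-4)$-subsets $I\subset\{1,\dots,s\}$ for which $(B_I,A)$ is dependent.

\begin{definition*}
A tuple $B\in U^s$ is a \emph{frame} if it has the following properties.
\begin{enumerate}
\item[(F1)] If $P,P'\in U$ and $(B,P)\approx(B,P')$, then $P=P'$.
\item[(F2)] The mean of $|w(B,A)-1|$ over $A\in U^4$ is at most $q^{-1/10}$.
\item[(F3)] For each $i$, let $(I_1,I_2,I_3)$ be a random triple of $(M-4)$-subsets of $\{1,\dots,s\}$ with all pairwise intersections equal to $\{i\}$, and let $a_1,a_2,a_3\in U^2$ be random. With probability at least $1-q^{-1/10}$, the tuples $B_{I_j}$ and $(B_{I_j},a_j)$ are clean, and the latter three are pairwise transversal at $B_i$.
\end{enumerate}
\end{definition*}

\begin{lemma}\label{frames}
A random $B\in U^s$ is a frame with probability $1-O(q^{-1/40})$.
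\end{lemma}

\begin{proof}
Let $A$ be random as well, and define $w_0$ as $w$ was defined, but counting only circuits. Then $w_0\le w$, and both have mean $1+O(\eta)$ by Lemma \ref{circuits}(b). For $I\ne I'$, reveal an entry indexed by $I\setminus I'$ last. By Lemma \ref{circuits}(a), both sets give circuits with probability at most $(1+\eta)^2/Q^2$. There are at least $q^4$ sets $I$, so $\E(w_0-1)^2=O(\eta)$. Thus $\E|w-1|=O(q^{-1/8})$, and (F2) fails with probability $O(q^{-1/40})$.

For (F1), fix $P\ne P'$ and cut $B$ into $28$ segments of length $3M$. Within one segment, count the $(M-1)$-subsets $I$ for which $(P,B_I)$ is a circuit and $(P',B_I)$ is independent. The same second moment calculation shows that there are none with probability $O(\eta)$. This happens in all segments with probability $O(q^{-7})$, and there are $O(q^6)$ pairs $P,P'$.

By Lemma \ref{general} and Markov's inequality, (F3) fails with probability $O(sq^{-2/5})$.
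\end{proof}

\begin{proposition}\label{rigid}
There is an absolute constant $\delta_0>0$ with the following property. Let $B,B'$ be frames, let $\Omega$ be large, and let $\phi\colon\Omega\to U$ be injective. If $(B,A)\approx(B',\phi A)$ for all but at most $\delta_0|\Omega|^4$ quadruples $A\in\Omega^4$, then $B'\in\Gamma B$.
\end{proposition}

\begin{proof}
Take $\delta_0=\delta/2000$, with $\delta$ from Corollary \ref{matched}. By (F2), the sum of $w(B,A)$ over the exceptional quadruples is at most
\[
\delta_0|\Omega|^4+q^{-1/10}N^4\le2\delta_0|\Omega|^4.
\]
Fix an index $i$. At least $1/100$ of the sets $I$ contain $i$. So for at least $9/10$ of the sets $I\ni i$, at most $\delta|\Omega|^4/Q$ exceptional quadruples make $(B_I,A)$ dependent.

Choose $I_1,I_2,I_3$ as in (F3), but take $a_1,a_2,a_3$ at random from $\Omega^2$. The conclusion of (F3) holds both for $(B,a_j)$ and for $(B',\phi a_j)$, except with probability $2q^{-1/10}(N/|\Omega|)^6=o(1)$. By Corollary \ref{matched}, with probability at least $1-3(\frac1{10}+\frac1{10})-o(1)>0$, the map $\phi$ also matches $(B_{I_j},a_j)$ with $(B'_{I_j},\phi a_j)$ for all three $j$. Lemma \ref{pencils} gives $\gamma_i\in\Gamma$ that sends $B_i$ to $B_i'$ and agrees with $\phi$ on $3/4$ of $\Omega$. Any two of the $\gamma_i$ agree on $|\Omega|/2>2q^2$ points, so they are all equal.
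\end{proof}

\section{Counting Weierstrass semigroups}\label{sec:counting}

The last ingredient is an elementary case of the container method of Kleitman and Winston \cite{KW}; see \cite{BMS,ST} for the general theory. We include the proof.

\begin{lemma}\label{containers}
Let $\Omega_0\subset U$ and $\mc B\subset\Omega_0^4$. Suppose that $|\mc B\cap\Omega^4|\ge\delta_0|\Omega|^4$ for every large $\Omega\subset\Omega_0$. Then there is a family of $N^{O(\log q)}$ subsets of $U$, none of them large, such that every $J\subset\Omega_0$ with $J^4\cap\mc B=\emptyset$ lies in one of them.
\end{lemma}

\begin{proof}
Suppose that $J\subset\Omega\subset\Omega_0$ with $\Omega$ large. For $0\le j\le4$, call $T\in\Omega^j$ heavy if a proportion at least $\delta_0/2^j$ of its extensions to $\Omega^4$ lie in $\mc B$. The empty tuple is heavy, and no element of $J^4$ is. Let $T$ be a longest heavy tuple with entries in $J$. By averaging, $(T,P)$ is heavy for at least $\delta_0|\Omega|/16$ points $P\in\Omega$. None of these lies in $J$, and we delete them from $\Omega$. The resulting set depends only on $\Omega$ and on $T$, for which there are at most $(N+1)^3$ choices. Starting from $\Omega_0$, after $O(\log q)$ rounds we reach a set that is not large.
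\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $t$ and $s$ as in Section \ref{sec:blocks}. At first we allow repeated entries and consider a random $\bP\in U^n$. Fix $m=\lfloor n/s\rfloor$ disjoint blocks of $s$ indices. Call $\bP$ \emph{ordinary} if more than half of its blocks are frames. By Lemma \ref{frames}, it fails to be ordinary with probability at most
\[
2^m\,O(q^{-1/40})^{m/2}\le q^{-m/100}\le e^{-c_1n},
\]
where $0<c_1\le1$ is absolute.

Suppose that $\bP$ and $\bP'$ are ordinary and similar, but lie in different $\Gamma$-orbits. In some block both have frames, say $B$ and $B'$. If $B'=\gamma B$ with $\gamma\in\Gamma$, then (F1) gives $\bP'=\gamma\bP$. So $B'\notin\Gamma B$.

By (F1) for both frames, the relation $(B,P)\approx(B',P')$ is the graph of an injection $\phi\colon\Omega_0\to U$, with $\Omega_0\subset U$. Put
\[
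\mc B=\{A\in\Omega_0^4:(B,A)\not\approx(B',\phi A)\}.
\]
These objects depend only on $B$ and $B'$. By Proposition \ref{rigid}, they satisfy the hypothesis of Lemma \ref{containers}. Since $\bP\approx\bP'$, we have $\phi P_i=P_i'$ for all $i$, and the set $J$ of entries of $\bP$ satisfies $J^4\cap\mc B=\emptyset$. So $J$ lies in one of the sets provided by that lemma.

Given the position of the block and the frame $B$, there are at most $N^s$ choices of $B'$. The other $n-s$ entries of $\bP$ all lie in a given set that is not large with probability at most $\lambda^{-(n-s)}$. Hence $\bP$ is ordinary and admits such a $\bP'$ with probability at most
\[
m\,N^{s+O(\log q)}\lambda^{-(n-s)}\le e^{-n},
\]
provided $n\ge C\log q$ with $C$ sufficiently large.

Among the remaining ordinary tuples, similar ones lie in one orbit. So each tuple that is not ordinary is similar to at most $|\Gamma|$ of them. Since $|\Gamma|\le q^9$, we conclude that outside a set of probability $3|\Gamma|e^{-c_1n}\le e^{-c_1n/2}$, the tuple $\bP$ is ordinary and is similar only to members of its own orbit.

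We now restrict to tuples with distinct entries. Put $n_1=\lfloor c_1N/8\rfloor$. If $n\le n_1$, such tuples have probability at least $(1-n/N)^n\ge e^{-c_1n/4}$. So the exceptional proportion among them is at most $e^{-c_1n/4}$. If $n>n_1$, we apply this to the first $n_1$ entries. When these are not exceptional, any tuple similar to $\bP$ can be moved by $\Gamma$ to share them, and it then equals $\bP$ by (F1). Since $n\le N$, in both cases all but a proportion $e^{-cn}$ of the tuples are similar only to members of their own orbit. By Lemma \ref{dictionary}, they are determined by their semigroups.

Write $(N)_n=N(N-1)\cdots(N-n+1)$. Each orbit has at most $|\Gamma|$ elements, so $S_n(q)\ge(1-e^{-cn})(N)_n/|\Gamma|$. A nonidentity element of $\Gamma$ fixes at most a proportion $(2/q)^n$ of the tuples. By Burnside's lemma,
\[
S_n(q)\le\big(1+|\Gamma|(2/q)^n\big)(N)_n/|\Gamma|\le(1+e^{-cn})(N)_n/|\Gamma|.
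\]

(b) Take $t=6$. Suppose that $H(\bP)=H(\bP')$, let $\Omega$ be the set of entries of $\bP$, and put $\phi P_i=P_i'$. Then $\Omega$ and $\phi\Omega$ are large, and $\phi$ preserves dependence and independence by Lemma \ref{dictionary}.

Fix $P\in\Omega$, and form three tuples $T_1,T_2,T_3$, each consisting of $P$ and $M-3$ random points of $\Omega$. Apply Lemma \ref{general} to both $\Omega$ and $\phi\Omega$, and then apply Corollary \ref{matched}. With probability at least $7/10-o(1)$, the tuples $T_j$ and $\phi T_j$ satisfy the hypotheses of Lemma \ref{pencils}. So some $\gamma_P\in\Gamma$ agrees with $\phi$ at $P$ and on $3/4$ of $\Omega$. Any two of the $\gamma_P$ agree on more than $2q^2$ points, so they coincide, and $\bP'\in\Gamma\bP$. Finally, $\Gamma$ acts freely on $n$-tuples of distinct points because $n>2q^2$. Hence $S_n(q)=(N)_n/|\Gamma|$.
\end{proof}

\section{Quadruples of points}\label{sec:four}

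We finish by exhibiting a triple that extends to at least $q-5$ quadruples with distinct semigroups. Here $q\ge7$ is arbitrary and $t$ is a variable. Write $\bar u=u^q$, $P_\infty=(0:1:0)$, and $P_{00}=(0:0:1)$.

Let $\zeta\in\F^\times$ have order $q+1$, and put $\theta=\zeta/(\zeta-1)$. Then $\bar\theta=1/(1-\zeta)$ and $\theta+\bar\theta=1$. For $\alpha\in\F^\times$, the point $R_\alpha=(\alpha:\theta\alpha\bar\alpha:1)$ lies on $\mc H$, and its tangent line is $Y=\bar\alpha(X-\bar\theta\alpha Z)$.

\begin{proposition}\label{quadruples}
Let $2\le j\le q-2$ be such that $u=\zeta^j$ satisfies $u\ne-1$ and $\zeta+u+\zeta u\ne0$. Put $\alpha=-1/(\zeta+u+\zeta u)$. For $2\le t\le q-2$, the forms of degree $t$ vanishing on the divisor
\[
(t-1)(P_\infty+P_{00})+t(R_1+R_\alpha)
\]
make up a space of dimension $\binom{t-2}2+1$ if $t=j$, and of dimension $\binom{t-2}2$ otherwise.
\end{proposition}

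\begin{proof}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $1,\zeta,u$, and put $\Delta=(1+\zeta)(1+u)\ne0$. Then
\begin{equation}\label{symmetric}
\alpha=-1/e_2,\qquad\bar\alpha=-e_3/e_1,\qquad\alpha-1=-\Delta/e_2,\qquad\bar\alpha-1=-\Delta/e_1.
\end{equation}
In particular $\alpha\ne0,1$, so no three of the four tangent lines are concurrent. Each tangent has contact of order $q+1$ with $\mc H$, so the vanishing conditions may be tested on the tangents. Since $H^1(\P^2,\mc O(t-4))=0$, binary forms on the four lines extend to a ternary form exactly when they agree at the six intersection points. The kernel of restriction has dimension $\binom{t-2}2$.

The restrictions to $Z=0$ and $Y=0$ must be $X^{t-1}(AX+BY)$ and $X^{t-1}(AX+CZ)$ for some scalars $A,B,C$. For $\beta\in\{1,\alpha\}$, the restriction to the tangent at $R_\beta$ must be $c_\beta(X-\beta Z)^t$. Agreement at $(1:\bar\beta:0)$ and at $(\bar\theta\beta:0:1)$ means
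\[
c_\beta=A+B\bar\beta,\qquad\zeta^tc_\beta=A+C/(\bar\theta\beta).
\]
The tangents at $R_1$ and $R_\alpha$ meet where $X/Z$ equals
\[
x_0=\bar\theta\,\frac{1-\alpha\bar\alpha}{1-\bar\alpha}=\frac{\zeta+u}{(1-\zeta)e_2}.
\]
Here $x_0-\alpha=(1+u)/((1-\zeta)e_2)\neq 0$ and $x_0-1=\zeta^2(x_0-\alpha)$. So, with $w=\zeta^t$, the last condition is $c_\alpha=w^2c_1$. Eliminating $B$ and $C$ leaves
\[
(\bar\alpha-1)A=(\bar\alpha-w^2)c_1,\qquad(\alpha-1)A=w(\alpha w^2-1)c_1.
\]
The solution space has dimension at most one. It is nonzero exactly when
\[
(\bar\alpha-1)w(\alpha w^2-1)-(\alpha-1)(\bar\alpha-w^2)=0.
\]
By \eqref{symmetric}, the left side is $\frac{\Delta}{e_1e_2}(w-1)(w-\zeta)(w-u)$. For $2\le t\le q-2$, this vanishes exactly when $t=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
At least $q-5$ values of $j$ satisfy the hypotheses of Proposition \ref{quadruples}. By Lemma \ref{dictionary}, the semigroup $H(P_\infty,P_{00},R_1,R_\alpha)$ determines $j$; in particular, the corresponding points $R_\alpha$ are distinct. The semigroup of a tuple determines those of its subtuples. So the tuples consisting of $P_\infty,P_{00},R_1$ followed by $n-3$ of these points, in any order, have pairwise distinct semigroups.
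\end{proof}

\end{document}
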